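\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newcommand{\HVD}{\mathsf{HVD}}
\newcommand{\FVD}{\mathsf{FVD}}
\newcommand{\hreg}{\mathsf{hreg}}
\newcommand{\freg}{\mathsf{freg}}
\newcommand{\df}{\mathsf{d_f}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{A Simpler Randomized Incremental Construction for the Hausdorff Voronoi Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A simpler RIC for HVD}
\institute{}
\maketitle

\begin{abstract}
The Hausdorff Voronoi diagram assigns each point of the plane to the cluster whose farthest point is nearest. For $k$ clusters with $n$ points and $m$ crossings, Arseneva and Papadopoulou construct it with two randomized algorithms, one for non-crossing and one for arbitrary clusters, and a test that chooses between them. We prove their theorem with a single algorithm that never asks whether clusters cross. It takes expected $O((n+m+k\log k)\log n)$ time and worst-case $O(n+m)$ space. This matches their bounds for non-crossing clusters and improves their bounds for arbitrary ones. The algorithm needs no conflict graph, no history graph, and no point location structure for the diagram.
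\end{abstract}

\section{Introduction}

When the sites of a Voronoi diagram are clusters of points, one may measure the distance to a site by the radius needed to cover it. The distance from a point $x$ to a cluster $C$ is then $\df(x,C)=\max_{c\in C}d(x,c)$, where $d$ is the Euclidean distance. Let $F$ be a family of $k$ disjoint clusters with $n$ points in all. Its \emph{Hausdorff Voronoi diagram} $\HVD(F)$ subdivides the plane according to the nearest cluster, and further according to the farthest point of that cluster. The diagram is used to estimate the sensitivity of VLSI layouts to manufacturing defects~\cite{P04}.

\paragraph{Previous work.}
Edelsbrunner, Guibas and Sharir~\cite{EGS} introduced the diagram and computed it in roughly quadratic time. Its size depends on how the clusters interleave.

\begin{definition}
Clusters $P$ and $Q$ are \emph{non-crossing} if at most two edges of the convex hull of $P\cup Q$ join a point of $P$ to a point of $Q$.
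\end{definition}

The size is $O(n+m)$~\cite{P04,PL04}, where $m$ counts the \emph{crossings} (Definition~\ref{def:cross}) and vanishes for non-crossing clusters. For such clusters, Cheilaris et al.~\cite{CKLP} obtained expected $O(n\log n\log k)$ time using a dynamic point location hierarchy. For arbitrary clusters, Iacono et al.~\cite{IKL} obtained deterministic $O((n+m)\log^3 n)$ time and $O(n+m)$ space.

The main theorem of Arseneva and Papadopoulou~\cite[Theorem~4]{AP}, which contains their Theorems~1 and~3, gives the following bounds without advance knowledge of which case holds:
\begin{itemize}
\item for non-crossing clusters, expected $O(n\log n+k\log n\log k)$ time and deterministic $O(n)$ space;
\item otherwise, expected $O((m+n\log k)\log n)$ time and expected $O(m+n\log k)$ space.
\end{itemize}
Their first algorithm keeps one conflict for each cluster not yet inserted. Their second keeps the whole boundary of the region that each such cluster would receive. A third procedure detects when the first algorithm must be abandoned.

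\paragraph{Our Contribution.}
We obtain both statements from one algorithm (Theorem~\ref{thm:main}). The main task in inserting a cluster $C$ is to find all faces of its region. Each face meets the tree formed by the farthest Voronoi diagram of $C$, so we move \emph{tokens} down this tree. If a cluster $Q$ is closer than $C$ at a token, the token moves to where $Q$ stops being closer. Two facts make this efficient.
\begin{enumerate}
\item The token stops at a point equidistant from $C$ and $Q$. Binary searches in lists stored with $Q$ then find a still closer cluster, if there is one. This replaces point location and conflict lists.
\item For each pair $C,Q$, all possible stopping points but one are crossings. If the tokens are moved whenever the number of inserted clusters doubles, each cluster makes only $O(\log k)$ expected stops at the exceptional points.
\end{enumerate}

Several ingredients are borrowed. Tokens generalize the root of the active subtree in~\cite{AP}. Lemma~\ref{lem:cap} is a form of the limiting-cluster property of~\cite{PL04}, our ranges refine the visibility decomposition of~\cite{PL04}, and Lemma~\ref{lem:size} is the size bound of~\cite{P04}. The probabilistic arguments are standard for randomized incremental construction~\cite{CS}, and variants of them appear in~\cite{AP,CKLP}. Relocating the waiting objects only at a few checkpoints is an idea of Seidel~\cite{S91}, and spokes go back to Kirkpatrick~\cite{K79}. We prove every property of the Hausdorff diagram that we use. Like the main theorem of~\cite{AP}, our result is off-line; we do not treat the on-line variant given there for non-crossing clusters.

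\section{Preliminaries}

As in~\cite{AP}, each cluster is the vertex set of its convex hull, and no four input points are cocircular. We assume $k\ge2$. A cluster $Q$ \emph{beats} another cluster $C$ at $x$ if $\df(x,Q)<\df(x,C)$, and \emph{ties} with it if equality holds.

We clip everything to the box $B=[-\omega,\omega]\times[-\omega^2,\omega^2]$. For large $\omega$, the interior of $B$ contains the input points and the centers of all circles through three of them. Moreover, no corner of $B$ lies on a line through two of these points and centers, or on a bisector of two input points. We keep $\omega$ symbolic, so a comparison amounts to finding the leading coefficient of a polynomial of bounded degree. In the end, the edges that reach $\partial B$ are extended to infinity.

The farthest Voronoi diagram $\FVD(C)$ consists of the convex polygons
\[\freg(c)=\{x\in B\mid d(x,c)=\df(x,C)\},\qquad c\in C.\]
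The edges between them form a tree $\T(C)$. If $C=\{c\}$, then $\T(C)$ is the point $c$. For $S\subseteq F$ and $p\in P\in S$, put
\[\hreg_S(p)=\{x\in\freg(p)\mid \text{no cluster of $S$ beats $P$ at $x$}\}.\]
These regions form $\HVD(S)$, which we regard as a straight-line plane graph. Its \emph{inner} edges lie on the trees and separate two regions of one cluster. Its \emph{outer} edges separate different clusters or lie on $\partial B$. Near any point, the diagram is determined by the at most three input points that realize the distance there. Hence all vertices except the corners of $B$ have degree three.

\begin{definition}[\cite{AP}]\label{def:cross}
Let $C$ and $Q$ tie at $z$, with the distance realized by $c,c'\in C$ and $q\in Q$. Then $z$ is a \emph{crossing vertex} if, for some $q'\in Q$, the segments $qq'$ and $cc'$ cross and their four endpoints lie on the boundary of the convex hull of $C\cup Q$. The number of crossing vertices, over all pairs of clusters, is $m$.
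\end{definition}

The four endpoints alternate between $C$ and $Q$ along the hull. Thus $m=0$ for pairwise non-crossing clusters.

\begin{observation}\label{obs:ray}
For a non-empty finite set $Q$ and a point $p\notin Q$, the set
\[A(Q,p)=\{x\mid \df(x,Q)\le d(x,p)\}\]
is an intersection of halfplanes, none of which contains $p$. So a ray from $p$ that reaches $A(Q,p)$ continues in its interior, where the inequality is strict.
\end{observation}

Let $p\in P$. Taking $Q=P\setminus\{p\}$, we see that a ray from $p$ that meets $\freg(p)$ does so in a segment from $\T(P)$ to $\partial B$. (This is trivial if $P=\{p\}$.) We call the segment a \emph{spoke}, and its first point the \emph{foot}. Taking another cluster for $Q$ gives the \emph{spoke property}:
\begin{quote}
If $Q$ beats or ties with $P$ at a point of a spoke of $P$, then $Q$ beats $P$ at all later points of that spoke.
\end{quote}
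In particular, a spoke of $p$ either misses $\hreg_S(p)$, or meets it in a segment from the foot to an outer edge.

\begin{lemma}\label{lem:cap}
Let $Q$ tie with $C$ at $z\in\T(C)$. Then $z$ is interior to an edge, and along this edge $Q$ beats $C$ on exactly one side of $z$, close to $z$. Let $U$ be the component of $\T(C)\setminus\{z\}$ on that side. Unless $z$ is a crossing vertex, $Q$ beats $C$ on all of $U$.
\end{lemma}

\begin{proof}
Write $D_y$ for the closed disk of radius $\df(y,C)$ around $y$. The disk $D_z$ contains $C\cup Q$, and its boundary passes through exactly three input points, $c,c'\in C$ and $q\in Q$. As the center moves along the bisector of $c$ and $c'$, the disk grows on one side of the chord $cc'$ and shrinks on the other. This proves the first claim.

Let $y\in U$. Each of $D_y,D_z$ contains $C$ and has two points of $C$ on its boundary, so neither contains the other. Their circles therefore cross twice, and $D_y$ contains exactly one of the two arcs of $\partial D_z$ between $c$ and $c'$. Containing a given arc is a closed condition on $y$, and $U$ is connected. So it is the same arc for all $y\in U$, namely the one through $q$. Hence the part of $D_z$ on $q$'s side of $cc'$, including the open chord, lies in the interior of $D_y$.

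Suppose that $Q$ does not beat $C$ at $y$, and let $q'\in Q$ be farthest from $y$. Then $q'$ is in $D_z$ but not in the interior of $D_y$, so $qq'$ crosses $cc'$. Each of the four endpoints is a farthest point of $C\cup Q$ from $z$ or from $y$, and is thus a hull vertex. So $z$ is a crossing vertex. \qed
\end{proof}

For an edge $e$ of $\T(C)$, let $I(e,Q)$ be the part of $e$ where $Q$ beats $C$. It is an interval by Observation~\ref{obs:ray}. Call it a \emph{middle interval} if it is non-empty and contains no endpoint of $e$. By Lemma~\ref{lem:cap}, both ends of a middle interval are crossing vertices. So there are at most $m$ middle intervals in all.

\begin{lemma}\label{lem:size}
If $S\subseteq F$ has $n_S$ points and $m_S$ crossing vertices, then $\HVD(S)$ has size $O(n_S+m_S)$.
\end{lemma}

\begin{proof}
The inner edges on a tree edge $e$ are what remains after removing the intervals $I(e,Q)$, $Q\in S$. Only a middle interval can increase their number, and only by one. So there are $O(n_S+m_S)$ inner edges. By the spoke property, each face is incident to an inner edge or is the entire region of a one-point cluster. This bounds the number of faces, and Euler's formula bounds the rest. \qed
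\end{proof}

\paragraph{Line queries.}
Besides balanced search trees, we use two classical tools.
\begin{itemize}
\item The farthest Voronoi diagram of $s$ points can be built in $O(s\log s)$ time and $O(s)$ space~\cite{SH}.
\item Within the same bounds, a convex polytope in $\mathbb R^3$ with $s$ facets can be preprocessed so that its intersection with a line, and the faces containing the ends of this intersection, are found in $O(\log s)$ time~\cite{DK}.
\end{itemize}
Put $h_p(x)=|p|^2-2p\cdot x$. Then $x\in A(Q,p)$ if and only if $(x,h_p(x))$ lies in the polyhedron $\{(x,t)\mid t\ge h_q(x)\text{ for all }q\in Q\}$. We preprocess these $k$ polyhedra, clipped to a large box, and build all $\FVD(Q)$. This takes $O(n\log n)$ time and $O(n)$ space. Afterwards a \emph{line query} intersects a segment with $A(Q,p)$, or finds the point of $Q$ farthest from a given point, in $O(\log n)$ time.

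Section~\ref{sec:data} describes what the algorithm stores, Section~\ref{sec:insert} gives the algorithm, and Section~\ref{sec:analysis} analyzes it.

\section{Constructing $\HVD(F)$ for arbitrary clusters}

We insert the clusters in a uniformly random order $C_1,\dots,C_k$, and write $F_i=\{C_1,\dots,C_i\}$. Let $S$ be the set of clusters inserted so far; the others are \emph{waiting}. A point is \emph{dead} for a cluster $C\in F$ if some cluster of $S$ beats $C$ there, and \emph{alive} otherwise. A dead point stays dead as $S$ grows.

\subsection{Ranges, records and tokens}\label{sec:data}

\paragraph{Ranges.}
For each inserted point $p$, we store the inner and the outer edges of $\hreg_S(p)$ in two search trees, in angular order around $p$. The spokes through the endpoints of these edges cut $\hreg_S(p)$ into closed triangles and convex quadrilaterals. These are the \emph{ranges} with \emph{owner} $p$. Their total number is linear in the size of the diagram. The range in a given direction from $p$ is found by searching the two trees.

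\paragraph{Records.}
For each $C\in F$ and each edge $e$ of $\T(C)$, we store a \emph{record}. This is a sorted list, initially empty, of intervals $I(e,Q)$ labeled by their clusters $Q\in S$, none containing another. To \emph{record $Q$ on $e$}, compute $I(e,Q)$ by a line query. Unless a listed interval contains it, add it and delete the intervals it contains. This takes amortized $O(\log n)$ time. A listed interval containing a given point is found by binary search. We maintain the following invariant.
\begin{itemize}
\item[(R)] For $C\in S$, every dead point of $\T(C)$ lies in a recorded interval.
\end{itemize}
All but at most two intervals of a record are middle intervals. So the records always take $O(n+m)$ space.

\paragraph{Tokens.}
Fix a corner $o$ of $B$. Let $\T^+(C)$ be $\T(C)$ together with the spoke of $C$ that ends at $o$. We root this tree at $o$; ``above'' means toward the root. A point $z$ of $\T^+(C)$ is an \emph{entry for $Q$} if $Q$ ties with $C$ at $z$ and beats $C$ just above $z$. An entry is \emph{regular} if it is not a crossing vertex.

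\begin{observation}\label{obs:regular}
If $z$ is a regular entry for $Q$, then $Q$ beats $C$ at every point of $\T^+(C)$ outside the subtree rooted at $z$. In particular, $\T^+(C)$ has at most one regular entry for $Q$.
\end{observation}

If $z$ is on the added spoke, this is the spoke property. Otherwise Lemma~\ref{lem:cap} proves it on $\T(C)$, including the foot of the added spoke, and the spoke property does the rest.

Every waiting cluster $C$ has a set of \emph{tokens} on $\T^+(C)$. Initially its only token is $o$. Each later token is an entry for some $Q\in S$ and is labeled with $Q$.

A range is \emph{in conflict} with $C$ if $C$ beats the owner's cluster at some point of the range. We do not store conflicts. Instead, the next lemma \emph{tests} a token on demand.

\begin{lemma}\label{lem:test}
In $O(\log n)$ time we can decide whether a token $z$ of $C$ is dead. If it is, we obtain a cluster of $S$ that beats $C$ at $z$. Otherwise we obtain a range that contains $z$ and is in conflict with $C$.
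\end{lemma}

\begin{proof}
For $z=o$, it suffices to remember which region contains $o$ and to compare its cluster with $C$. There are no ties at $o$.

Let $z$ be an entry for $Q$. A cluster beats $C$ at $z$ exactly if it beats $Q$ there. Let $q\in Q$ be farthest from $z$. Search for an outer edge of $\hreg_S(q)$ that meets the spoke of $q$ through $z$.
\begin{itemize}
\item If there is none, the foot of the spoke is dead for $Q$. Find the foot by binary search on $\freg(q)$. By (R), a record supplies a cluster that beats $Q$ at the foot, and hence at $z$.
\item If $z$ lies beyond the edge, the cluster across the edge beats $Q$ at $z$, again by the spoke property.
\item Otherwise $z\in\hreg_S(q)$. So $z$ is alive, and we return a range of $q$ containing it.
\end{itemize}
In the last case, general position and the choice of $B$ imply that $z\notin\partial B$ and that no third cluster ties at $z$. So the range also contains the points just beyond $z$ on the spoke, where $C$ beats $Q$. \qed
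\end{proof}

\subsection{Insertion of a cluster}\label{sec:insert}

Let $C$ be a waiting cluster. The points of $B$ alive for $C$ form its region in $\HVD(S\cup\{C\})$. We call the components of this region the \emph{faces of $C$}. By the spoke property, each of them meets $\T(C)$.

An \emph{exit} is an alive point $x$ of $\T^+(C)$ such that some $Q\in S$ beats $C$ just below $x$. Then $Q$ ties with $C$ at $x$, and $x\in\T(C)$ by the spoke property. So every exit is a vertex of the new diagram.

\begin{lemma}\label{lem:explore}
Given a range in conflict with $C$, we can \emph{explore} the face of $C$ that meets it, that is, find its boundary, its exits, and the conflicting ranges that meet it. This takes $O(\log n)$ time per such range and per new vertex on the boundary of the face.
\end{lemma}

\begin{proof}
A conflicting range $\Delta$ with owner $p$ meets the region of $C$ in the convex polygon $\Delta\cap A(C,p)$, which we call a \emph{piece}. The pieces tile the region.

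To compute a piece, intersect the sides of $\Delta$ with $A(C,p)$ by line queries. By the spoke property the piece reaches $\partial\Delta$, so the rest of its boundary consists of chains of $\partial A(C,p)$ that start on $\partial\Delta$. Follow these chains edge by edge. The edge due to $c\in C$ is the part of the bisector of $p$ and $c$ inside $\freg(c)$, so a binary search on $\freg(c)$ gives its far end and the next point of $C$. All but $O(1)$ corners of the piece are new vertices. Every exit is a corner of a piece, and its cluster $Q$ is that of the owner.

Continue with the unvisited ranges that share a segment with the piece. They are in conflict with $C$, because no side of $\Delta$ lies on a bisector of $p$ and a point of $C$. Those across one side of $\Delta$ are consecutive around one owner, so each is found in $O(\log n)$ time. The interior of the face is connected, so this search reaches all its pieces. The adjacency graph of the pieces is planar, so the number of steps is linear in the number of pieces. \qed
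\end{proof}

Suppose that $Q\in S$ beats $C$ just below a point $x$ of $\T^+(C)$. To \emph{slide from $x$ with $Q$}, descend from $x$ along all branches for as long as $Q$ beats $C$, and record $Q$ on each edge of $\T(C)$ that is used. Wherever $Q$ stops beating $C$, stop and leave a token labeled $Q$. This takes one line query per edge. The slide \emph{covers} the traversed points at which $Q$ beats $C$.

Figure~\ref{fig:alg} gives the whole algorithm.

\begin{figure}[ht]
\hrule\medskip
\noindent\textbf{Main loop.} For $i=1,\dots,k$:
\begin{enumerate}
\item If $i=1$, store $\FVD(C_1)$. Otherwise call \emph{Insert}$(C_i)$.
\item If $i\in\{1,2,4,8,\dots\}$, call \emph{Advance}$(C)$ for each waiting $C$. This is \emph{round $i$}.
\end{enumerate}
\noindent\textbf{Advance$(C)$.} Test each token of $C$ once, including those created during this call. If it is dead, remove it and slide from it with the cluster found by the test.

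\medskip
\noindent\textbf{Insert$(C)$.} While $C$ has a token, remove one and test it.
\begin{itemize}
\item If it is dead, slide from it with the cluster found by the test.
\item If it is alive and its face is unexplored, explore the face. Then slide once from each exit of the face, with the cluster that ties there.
\end{itemize}
When no token is left, update the diagram and add $C$ to $S$.
\medskip\hrule
\caption{Algorithm to construct $\HVD(F)$.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:correct}
When the loop of \emph{Insert}$(C)$ ends, every face of $C$ has been explored, and every dead point of $\T^+(C)$ has been covered by exactly one slide. No token of $C$ is created twice.
\end{lemma}

\begin{proof}
Here ``dead'' refers to the time at which $C$ is inserted. All slides of $C$, including the earlier ones, cover only dead points.

Consider a component $K$ of the dead part of $\T^+(C)$. It contains the root or hangs from an exit, and the first slide in $K$ starts there. From then on, the uncovered part of $K$ consists of disjoint subtrees, whose roots are the current tokens in $K$. Every further slide in $K$ starts at such a token and stays in its subtree. So nothing is covered twice and no token is repeated. There are finitely many entries, so the loop ends. All tokens in $K$ are dead and eventually start slides. Hence, once started, the slides cover $K$ and leave a token at each alive point that bounds $K$ from below.

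Now follow any path down from the root, which initially holds a token. The path alternates between alive and dead stretches. A token at the start of an alive stretch causes its face to be explored, so a slide starts in the next dead stretch. By the previous paragraph, this puts a token at the start of the next alive stretch. By induction, all stretches are reached. Every face of $C$ meets the tree, so every face is explored. \qed
\end{proof}

\paragraph{Updating the diagram.}
By Lemma~\ref{lem:correct}, the records of $C$ satisfy (R), and we know all pieces. We change the stored edges as follows.
\begin{itemize}
\item An old edge that changes contains a side of a conflicting range. It loses one interval, found by a line query. If it is an inner edge, we record $C$ on the tree edge containing it. This restores (R) for the old clusters.
\item The new inner edges are the parts of $\T(C)$ outside the recorded intervals.
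\item The new outer edges form the boundary of the union of the pieces, cut at its corners and at the leaves of $\T(C)$. We assemble them by sorting.
\end{itemize}
If the insertion destroys or creates $s$ ranges, then exploring and updating take amortized $O((|C|+s)\log n)$ time. Indeed, each conflicting range is destroyed, and each new vertex is a corner of a new range.

\subsection{Complexity analysis}\label{sec:analysis}

It remains to count ranges and tokens.

\begin{lemma}\label{lem:ranges}
The expected number of ranges ever created is $O(n+m)$.
\end{lemma}

\begin{proof}
Within a range of $\HVD(F_i)$, ties with the owner's cluster occur only on the outer side. So at most four clusters are nearest to some point of the range: the owner's, the one across the outer side, and one more at each end of that side. Deleting any other cluster leaves the diagram unchanged near the range. Given the set $F_i$, the range was therefore created at step $i$ with probability at most $4/i$.

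A fixed cluster, or a fixed pair of clusters, lies in $F_i$ with probability at most $i/k$. By Lemma~\ref{lem:size}, the expected number of ranges of $\HVD(F_i)$ is $O((n+m)i/k)$. So each of the $k$ steps creates $O((n+m)/k)$ ranges in expectation. \qed
\end{proof}

\begin{lemma}\label{lem:tokens}
The expected number of tokens and of tests is $O(m+k\log k)$.
\end{lemma}

\begin{proof}
There are $k$ initial tokens, and at most $m$ tokens are crossing vertices. To count the regular entries that become tokens, fix a cluster $C$ and its position $\ell$ in the order. The \emph{depth} of a point of $\T^+(C)$ is the length of its path to the root. Let $\delta(Q)$ be the least depth of a point at which $Q$ does not beat $C$, or $\infty$ if there is none. This number does not depend on the order. By Observation~\ref{obs:regular}, the regular entry for $Q$, if it exists, has depth $\delta(Q)$.

Suppose that the regular entry for $C_j$ becomes a token, where $2\le j<\ell$. This happens after round $i$, where $i$ is the largest power of two less than $j$. At the end of that round all tokens of $C$ were alive. Every later token lies strictly below one of them or strictly below an exit. In both cases it lies strictly below a point at which no cluster of $F_i$ beats $C$. Therefore
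\[\delta(C_j)>\max\{\delta(C_1),\dots,\delta(C_i)\}.\]
By symmetry, this inequality has probability at most $1/(i+1)<2/j$. Summing over $j$, and adding one for $C_1$, gives $O(\log k)$ expected regular tokens for $C$.

Every test removes a token, except when \emph{Advance} finds the token alive. At most one regular token of $C$ is alive at a time, since by Observation~\ref{obs:regular} each of two would lie below the other. A crossing vertex can be a token in round $i$ only if its label lies in $F_i$, which has probability $i/k$. So round $i$ finds at most $2k+mi/k$ alive tokens in expectation, counting the roots. The sum over $i=1,2,4,\dots$ up to $k$ is $O(k\log k+m)$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be a family of $k$ clusters with $n$ points and $m$ crossings. Without knowing $m$, the algorithm of Figure~\ref{fig:alg} computes $\HVD(F)$ in expected $O((n+m+k\log k)\log n)$ time and worst-case $O(n+m)$ space.

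In particular, for non-crossing clusters it takes expected $O(n\log n+k\log n\log k)$ time and deterministic $O(n)$ space. For arbitrary clusters it takes expected $O((m+n\log k)\log n)$ time and $O(m+n\log k)$ space.
\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{lem:correct} and the update described after it.

Preprocessing takes $O(n\log n)$ time. By Lemma~\ref{lem:ranges}, exploring and updating take expected $O((n+m)\log n)$ time in all, and the expected number of exits is $O(n+m)$. A test takes $O(\log n)$ time. A slide starts at a token or an exit, and takes amortized $O(\log n)$ time plus the same amount for each tree vertex that it covers. Each of the $O(n)$ tree vertices is covered at most once. The time bound now follows from Lemma~\ref{lem:tokens}.

By Lemma~\ref{lem:size}, the diagram and the pieces of one insertion take $O(n+m)$ space. So do the records. No token of a waiting cluster $C$ lies above another, so it holds $O(|C|)$ tokens. The cluster being inserted holds at most $k+m$ tokens by Observation~\ref{obs:regular}. These bounds hold for every insertion order.

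Finally, $m=0$ for non-crossing clusters, and $k\le n$ always. \qed
\end{proof}

\end{document}
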